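\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Laguerre polynomials and the level curves of Szeg\H{o}:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'{\i}az Mendoza and Orive determined the limiting zero distribution of
$L_n^{(\alpha_n)}(nz)$ when $\alpha_n/n\to-1$. We give a short proof of
their theorem, based on Cauchy's estimate along the level curves of
$ze^{1-z}$. The proof also covers complex parameters.
\end{abstract}

\section{Introduction}

For any $\alpha\in\C$, the Laguerre polynomial of degree $n$ is
\begin{equation}\label{explicit}
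L_n^{(\alpha)}(z)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-z)^k}{k!}\,;
\end{equation}
see \cite[Ch.~V]{Sz75}. Its zeros are positive when $\alpha>-1$, but for
other values of the parameter they may leave the real line.

Suppose that the parameter varies with the degree, with $\alpha_n/n\to A$.
For $A<-1$, the limiting zero distribution of $L_n^{(\alpha_n)}(nz)$ was
found by Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Orive
\cite{MMO}, and strong asymptotics by Kuijlaars and McLaughlin \cite{KM01}.
For $-1<A<0$, Kuijlaars and McLaughlin \cite{KM04} discovered that the limit
also depends on the exponential rate at which $\alpha_n$ approaches the
integers.

The same sensitivity is visible for $A=-1$ in the two examples
\[
L_n^{(-n)}(nz)=\frac{(-nz)^n}{n!}\,,\qquad
L_n^{(-n-1)}(nz)=(-1)^n\sum_{k=0}^n\frac{(nz)^k}{k!}\,.
\]
In the first, all the zeros are at the origin. In the second, by a theorem of
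Szeg\H{o} \cite{Sz24}, they tend to the curve $|ze^{1-z}|=1$, $|z|\le1$.
D\'{\i}az Mendoza and Orive \cite{DO} settled the case $A=-1$ by showing that
the zeros follow a level curve lying between these two extremes. Recently,
\'Alvarez, Mart\'{\i}nez Alonso and Medina \cite{AMM} studied these curves
through electrostatics and random matrices. They quote the theorem from
\cite{DO}, which contains the only proof known to us.

That proof combines an upper bound for the polynomials with an estimate of
their value at the origin. It then applies a refinement of the Mhaskar--Saff
theorem on weighted extremal polynomials \cite{MS},
\cite[Th.~III.4.1]{ST}. Most of the work goes into the upper bound. There,
$L_n^{(\alpha_n)}$ is written as a fractional integral of a Laguerre
polynomial with integer parameter. The path is split into two arcs, and each
arc is estimated in two cases, using the Rodrigues formula, bounds for
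derivatives of high order and an integration by parts.

In this paper we keep the plan of \cite{DO}, including the comparison with a
nearby integer parameter, but obtain the upper bound in a few lines. We start
from the classical Cauchy integral of the generating function, which Boyer
and Goh \cite{BG} used in the same scaling for Appell polynomials. The new
step is to subtract the integrand with integer parameter and to integrate the
difference \emph{along a level curve itself}. On such a curve the exponential
factor has constant modulus, so the trivial estimate is enough. The bound
holds on both sides of the limit curve, and this lets us finish with the
maximum principle instead of weighted potential theory.

Section~2 states the theorem, and Section~3 recalls the textbook facts on
subharmonic functions that we use. Section~4 contains the proofs, which do
not rely on any result of \cite{DO}.

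\section{Main Result}

Let $\phi(z)=ze^{1-z}$. For $0\le r<\infty$, put
\[
\Gamma_r=\{|z|\le1:\ |\phi(z)|=e^{-r}\}\,,\qquad
G_r=\{|z|\le1:\ |\phi(z)|<e^{-r}\}\,,
\]
and let $\Gamma_\infty=\{0\}$, $G_\infty=\emptyset$. In all cases, write
$\Omega_r=\C\setminus(G_r\cup\Gamma_r)$.

As $t$ runs through $(0,1]$, the function
$\log|\phi(te^{i\theta})|=\log t+1-t\cos\theta$ increases strictly from
$-\infty$ to $1-\cos\theta\ge0$. Thus, for finite $r$, each ray from the
origin meets $\Gamma_r$ exactly once, and $\Gamma_r$ is a Jordan curve with
interior $G_r$ and exterior $\Omega_r$. The set $\overline{G_r}$ is
star-shaped about the origin, and $\Gamma_s\subset\Omega_r$ for $s<r$. The
only zero of $\phi'$ is a simple one at $z=1$, so the curves are smooth,
apart from a corner of $\Gamma_0$ at that point.

Orient $\Gamma_r$ counterclockwise, and define
\begin{equation}\label{measure}
d\mu_r(z)=\frac1{2\pi i}\,\frac{1-z}{z}\,dz\,,\quad z\in\Gamma_r\quad(r<\infty)\,,
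\qquad \mu_\infty=\delta_0\,,
\end{equation}
together with
\begin{equation}\label{potential}
U_r(z)=\begin{cases}
\Re z-1-r\,, & z\in G_r\,,\\
\log|z|\,, & z\notin G_r\,.
\end{cases}
\end{equation}
The following lemma is known in equivalent forms \cite{DO,AMM}; we include a
proof.

\begin{lemma}\label{lem:measure}
For $0\le r\le\infty$, $\mu_r$ is a probability measure, and
$\Delta U_r=2\pi\mu_r$ in the sense of distributions.
\end{lemma}

Given parameters $\alpha_n\in\C$, set
\[
\mathbb{S}_n=\{-n,\dots,-2,-1\}\,,\qquad d_n=\dist(\alpha_n,\mathbb{S}_n)\,.
\]
Let $\nu_n$ be the probability measure with mass $1/n$ at each zero of
$L_n^{(\alpha_n)}(nz)$, counted with multiplicity.

\begin{theorem}[D\'{\i}az Mendoza and Orive]\label{thm:main}
Suppose that
\begin{equation}\label{hyp}
\lim_{n\to\infty}\frac{\alpha_n}{n}=-1\qquad\text{and}\qquad
\lim_{n\to\infty}d_n^{1/n}=e^{-r}
\end{equation}
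for some $0\le r\le\infty$. Then $\nu_n\to\mu_r$ in the weak-* sense.
\end{theorem}

\begin{remark}
The proof in \cite{DO} is written for real $\alpha_n\notin\mathbb{S}_n$.
Neither restriction is needed here. Our proof also applies without change
when $n$ runs through any infinite subset of $\N$.
\end{remark}

\begin{remark}
If $\alpha_n/n\to-1$, then $d_n=o(n)$, so all limit points of $d_n^{1/n}$ lie
in $[0,1]$. Since the measures $\mu_r$ are distinct, the version for
subsequences shows that $\nu_n$ converges if and only if $d_n^{1/n}$ does.
\end{remark}

\section{On sequences of subharmonic functions}

If $p$ is a polynomial of degree $n$, then $\frac1n\log|p|$ is subharmonic,
and its Laplacian is $2\pi$ times the normalized zero counting measure of
$p$. We shall use the maximum principle in the following form: a subharmonic
function on a domain which is nonpositive, and vanishes at one point,
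vanishes identically.

We also need the standard compactness theorem for subharmonic functions,
together with Hartogs' lemma; see \cite[Th.~4.1.9]{Ho}.

\begin{theorem}\label{thm:compact}
Let $u_n$ be subharmonic functions on $\C$ which are uniformly bounded above
on each compact set. Suppose that they do not tend to $-\infty$ locally
uniformly. Then a subsequence converges in $L^1_{\rm loc}(\C)$ to a
subharmonic function $u$. Along this subsequence,
\begin{equation}\label{hartogs}
\limsup_{n\to\infty}\,\max_K u_n\le\max_K u
\end{equation}
for every nonempty compact set $K$.
\end{theorem}

Combining these facts to identify a limit of zero counting measures is a
familiar technique, and we claim no novelty for it.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:measure}}

For $r=\infty$ the claim is $\Delta\log|z|=2\pi\delta_0$. Let $r<\infty$, and
put
\[
g=\log|\phi|+r=\log|z|-(\Re z-1-r)\,.
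\]
This function is harmonic in $\C\setminus\{0\}$, zero on $\Gamma_r$ and
negative in $G_r$. Hence its outer normal derivative $\partial_{\bf n}g$ on
$\Gamma_r$ is nonnegative. By the Cauchy--Riemann equations, along $\Gamma_r$
we have
\[
\partial_{\bf n}g\,|dz|=d\arg\phi=\frac1i\,\frac{\phi'(z)}{\phi(z)}\,dz=2\pi\,d\mu_r\,.
\]
So $\mu_r$ is positive, and its mass is $1$ by the residue theorem. Finally,
$U_r$ differs from $g\,\mathbf{1}_{\Omega_r}$ by the harmonic function
$\Re z-1-r$. For every test function $\psi$, Green's formula therefore gives
\[
\int_\C U_r\,\Delta\psi\,dA=\int_{\Omega_r}g\,\Delta\psi\,dA
=\int_{\Gamma_r}\psi\,\partial_{\bf n}g\,|dz|=2\pi\int\psi\,d\mu_r\,,
\]
where $dA$ is area measure. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $\beta_n=n+\alpha_n$, and let $h_n$ be a point of $\{0,1,\dots,n-1\}$
nearest to $\beta_n$. Then $d_n=|\beta_n-h_n|\le|\beta_n|$, so that
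\begin{equation}\label{small}
h_n\le2|\beta_n|=o(n)\,.
\end{equation}
Consider the monic polynomials $p_n$ and the subharmonic functions $u_n$
given by
\[
p_n(z)=\frac{n!}{(-n)^n}\,L_n^{(\alpha_n)}(nz)\,,\qquad u_n=\frac1n\log|p_n|\,.
\]
The theorem follows from two estimates, which are proved in
\S\ref{sec:origin} and \S\ref{sec:upper}. The first is
\begin{equation}\label{origin}
|p_n(0)|\ge d_n\,e^{-n+o(n)}\,.
\end{equation}
The second says that, for each $0\le\rho<\infty$,
\begin{equation}\label{upper}
|p_n(z)|\le|z|^n\,(1+d_ne^{n\rho})\,e^{o(n)}
\quad\text{uniformly on compact subsets of }\Omega_\rho\,.
\end{equation}

Assume these for the moment. By \eqref{hyp} and \eqref{upper},
\begin{equation}\label{upperlog}
u_n(z)\le\log|z|+\max(0,\rho-r)+o(1)
\end{equation}
uniformly on compact subsets of $\Omega_\rho$. It follows that
\begin{equation}\label{limsup}
\limsup_{n\to\infty}u_n(z)\le U_r(z)\,,\qquad z\notin\Gamma_r\cup\{0\}\,.
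\end{equation}
Indeed, a point $z\in\Omega_r$ belongs to $\Omega_\rho$ for some finite
$\rho\le r$, and then \eqref{upperlog} gives the bound $\log|z|$. A point
$z\in G_r\setminus\{0\}$ lies on $\Gamma_s$ for some finite $s>r$, and letting
$\rho\downarrow s$ gives the bound $\log|z|+s-r=\Re z-1-r$.

By \eqref{upperlog} on large circles and the maximum principle, the $u_n$ are
uniformly bounded above on compact sets. Since $p_n$ is monic, Cauchy's
inequality gives $\max_{|z|=2}u_n\ge\log2$. So, by Theorem~\ref{thm:compact},
every subsequence has a further subsequence converging in
$L^1_{\rm loc}(\C)$, and almost everywhere, to a subharmonic function $u$.

In each of $\Omega_r$ and $G_r$, the function $u-U_r$ is subharmonic. It is
nonpositive almost everywhere by \eqref{limsup}, hence everywhere by the
sub-mean value inequality. Now apply \eqref{hartogs} to the circle
$\{|z|=2\}\subset\Omega_r$ and, when $r<\infty$, to $\{0\}\subset G_r$.
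Using \eqref{origin} in the second case, we get
\[
\max_{|z|=2}\,(u-U_r)\ge0\,,\qquad u(0)\ge-1-r=U_r(0)\,.
\]
By the maximum principle, $u=U_r$ in $\Omega_r$ and in $G_r$, and thus almost
everywhere in $\C$.

The limit does not depend on the subsequence, so $u_n\to U_r$ in
$L^1_{\rm loc}(\C)$. Taking Laplacians and using Lemma~\ref{lem:measure}, we
obtain $\nu_n\to\mu_r$ as distributions. All these measures are probability
measures, so the convergence extends to every bounded continuous test
function. It remains to prove the two estimates.

\subsubsection{Proof of \eqref{origin}}\label{sec:origin}

This is the lower half of the product estimate in \cite{DO}. By
\eqref{explicit},
\[
|p_n(0)|=n^{-n}\prod_{k=0}^{n-1}|\beta_n-k|\,.
\]
The factor with $k=h_n$ equals $d_n$. The choice of $h_n$ gives
$\Re\beta_n\le h_n+\frac12$ if $h_n<n-1$, and $\Re\beta_n\ge h_n-\frac12$ if
$h_n>0$. Hence every other factor is at least $|k-h_n|-\frac12$. For
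$1\le m\le n$ we have
$\prod_{j=1}^m(j-\frac12)\ge\frac12(m-1)!\ge m!/(2n)$, and the last bound also
holds for the empty product. Therefore
\[
|p_n(0)|\ge d_n\,\frac{h_n!\,(n-1-h_n)!}{4n^2\,n^n}
=\frac{n!}{n^n}\,\frac{d_n}{4n^3\binom{n-1}{h_n}}\,.
\]
Here $n!/n^n\ge e^{-n}$, and $\binom{n-1}{h_n}=e^{o(n)}$ because $h_n=o(n)$.
This proves \eqref{origin}.

\subsubsection{Proof of \eqref{upper}}\label{sec:upper}

For $f$ holomorphic near $0$, let $J_n[f]$ be $n!/n^n$ times the coefficient
of $\zeta^n$ in $f(\zeta)e^{n\zeta}$. By the binomial series,
\eqref{explicit} says precisely that
\begin{equation}\label{generating}
p_n(z)=z^n\,J_n\big[(1-\zeta/z)^{\beta_n}\big]\,,\qquad z\ne0\,.
\end{equation}
On $\Gamma_\rho$ we have $|e^\zeta/\zeta|=e^{1+\rho}$, and
$n!/n^n\le e\sqrt n\,e^{-n}$. So, if $f$ is holomorphic near
$\overline{G_\rho}$,
\begin{equation}\label{cauchy}
|J_n[f]|=\frac{n!}{n^n}\left|\frac1{2\pi i}\int_{\Gamma_\rho}
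f(\zeta)\Big(\frac{e^\zeta}{\zeta}\Big)^n\frac{d\zeta}{\zeta}\right|
\le C_\rho\sqrt n\,e^{n\rho}\max_{\Gamma_\rho}|f|\,,
\end{equation}
where $C_\rho$ depends only on $\rho$.

Let $z$ range over a compact set $K\subset\Omega_\rho$. Since
$\overline{G_\rho}$ is star-shaped, $\zeta/z\notin[1,\infty)$ for all
$\zeta\in\overline{G_\rho}$. The principal logarithm
$\ell(\zeta)=\log(1-\zeta/z)$ is therefore holomorphic near
$\overline{G_\rho}$, and $|\ell|\le M$ on $\Gamma_\rho$ with $M$ independent
of $z\in K$. Write
\[
(1-\zeta/z)^{\beta_n}=(1-\zeta/z)^{h_n}+\big(e^{\beta_n\ell}-e^{h_n\ell}\big)\,.
\]
The first term is a polynomial in $\zeta$, so we may apply \eqref{cauchy} to
it on $\Gamma_0$, where its modulus is at most $(1+1/|z|)^{h_n}$. To the
second term we apply \eqref{cauchy} on $\Gamma_\rho$. There, integrating along
the segment from $h_n$ to $\beta_n$ and using \eqref{small},
\[
\big|e^{\beta_n\ell}-e^{h_n\ell}\big|
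=\left|\int_{h_n}^{\beta_n}\ell\,e^{b\ell}\,db\right|
\le d_n\,M\,e^{2M|\beta_n|}\,.
\]
Thus \eqref{generating} yields
\[
\left|\frac{p_n(z)}{z^n}\right|\le
C_0\sqrt n\,\Big(1+\frac1{|z|}\Big)^{h_n}
+C_\rho\sqrt n\,M\,e^{2M|\beta_n|}\,d_ne^{n\rho}\,,\qquad z\in K\,.
\]
Since $h_n$ and $\beta_n$ are $o(n)$, this is \eqref{upper}. The proof of
Theorem~\ref{thm:main} is complete. \qed

\end{document}
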